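\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=440pt,heightrounded]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Hm}{\mathcal{H}^{d-1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Td}{\mathbf{T}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dth}{\partial_t^h}
\allowdisplaybreaks

\title[A short proof of De Giorgi's inequality for thresholding]{A short proof of De Giorgi's inequality for multiphase thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laux and Lelmi showed that, if the energies converge, the thresholding scheme with general surface tensions and mobilities tends to a multiphase mean curvature flow in the sense of De Giorgi's energy-dissipation inequality. We give a short, self-contained proof of their theorem under the same hypotheses. We start from an exact energy identity and use a pointwise gradient bound for Gaussian convolutions to treat the scheme like a scalar Allen--Cahn equation. The proof needs no variational interpolation, no mesoscopic time scale, and no covering of the interfaces.
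\end{abstract}

\maketitle

\section{Introduction}

The thresholding scheme of Merriman, Bence, and Osher \cite{MBO} moves a partition into phases $\Omega_1,\dots,\Omega_N$ by smoothing their indicator functions and then assigning each point to the most favorable phase. It approximates multiphase mean curvature flow, a standard model for grain growth, in which the normal velocity and the mean curvature of the interface $\Sigma_{ij}$ between $\Omega_i$ and $\Omega_j$ are related by
\begin{equation}\label{eq:mcf}
V_{ij}=-\mu_{ij}\sigma_{ij}H_{ij},
\end{equation}
and the surface tensions $\sigma_{ij}$ are in balance at triple junctions. Esedo\u{g}lu and Otto \cite{EO} recognized thresholding as a minimizing movements scheme for an approximation $E_h$ of the interfacial energy, where $h$ is the time-step size, and thereby extended it to general surface tensions. By superposing two Gaussians, Salvador and Esedo\u{g}lu \cite{SE} were able to prescribe the mobilities $\mu_{ij}$ too.

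For two phases, convergence follows from the comparison principle \cite{Evans}, \cite{BG}. For several phases, Laux and Otto \cite{LO16}, \cite{LOBrakke} proved it assuming, as in the work of Luckhaus and Sturzenhecker \cite{LS}, that no energy is lost in the limit; see \cite{Kraemer} for a recent version on manifolds. Under the same assumption, Laux and Lelmi \cite{LL} treated the scheme of \cite{SE}. Building on the two-phase argument in \cite{LONotes}, they showed that the limit satisfies De Giorgi's inequality, which for a single interface has the form
\begin{equation}\label{eq:introDG}
\sigma\operatorname{Area}(\Sigma(T))+\frac12\int_0^T\!\!\int_{\Sigma(t)}\Big(\frac{V^2}{\mu}+\sigma^2\mu H^2\Big)\,dS\,dt\le\sigma\operatorname{Area}(\Sigma(0)).
\end{equation}
For smooth flows, completing the square turns this into \eqref{eq:mcf}. In \cite{LL}, the curvature term comes from De Giorgi's variational interpolation and the metric slope. The velocity term, which takes up most of the proof, comes from finite differences over times $\alpha\sqrt h$, a splitting of the kernel, and a further limit $\alpha\downarrow0$. Partitions of unity are used to isolate the individual interfaces.

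\medskip

In this paper we prove the same theorem without these constructions. The argument has three ingredients.

First, since $E_h$ is quadratic, the energy lost in one step is exactly the sum of two nonnegative terms. One of them is a maximum over all partitions. Inserting the current partition, displaced by $h\xi$ for a vector field $\xi$, yields the curvature term in \eqref{eq:introDG} by one Taylor expansion.

Second, and this is the main point, the other term can be handled by the chain rule. If $v$ is the convolution of an indicator function with a Gaussian of variance $\ell^2$, then
\begin{equation}\label{eq:introBL}
\ell|\nabla v|\le g(v),
\end{equation}
where $g$ is the Gaussian isoperimetric profile. Energy convergence forces asymptotic equality in \eqref{eq:introBL}. The space and time derivatives of $F(v)$, where $F'=g$, then provide compactness, the existence of the velocity, and the sharp constant. We obtain a limit rather than only a lower bound, so the result passes from two to $N$ phases by polarization.

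Third, the contributions of the pairs $(i,j)$ to $E_h$ form a flow on the complete graph of the phases, and the divergence of this flow is linear in the partition. By the strict triangle inequality, the cheapest flow between two vertices uses only the edge joining them. This identifies the limits of all contributions at once.

\medskip

Several of these ideas have a history. The quadratic structure and the subadditivity of the energy go back to \cite{EO}, and an exact energy identity for a sphere-valued thresholding scheme appears in \cite[Theorem 3.2]{KMS}. Our curvature computation uses the same inner variations and Gaussian integrals as \cite{LO16}, \cite{LONotes}, \cite{LL}. Inequality \eqref{eq:introBL} is due to Bakry and Ledoux \cite{BL} and is a key tool in the stability theory of Gaussian isoperimetry \cite{MN}. For us it plays the role which the sign of the discrepancy has for the Allen--Cahn equation \cite{Ilmanen}. The use of $F(v)$ is the trick of Modica and Mortola \cite{MM}, and the passage from equipartition of energy to normals and velocities is modeled on the phase-field arguments in \cite{LM}, \cite{LauxSimon}, \cite{HL}. Expressing multiphase energies through unions of two phases is a standard device, and the potentials in our flow argument are a pointwise analogue of paired calibrations \cite{LawlorMorgan}. We do not assume any of these results: the proof relies only on measure theory and textbook facts about $BV$ functions.

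\medskip

Section \ref{sec:setup} introduces the scheme and its energy identity, and Section \ref{sec:results} contains the theorem and the statements from which it follows. Section \ref{sec:two} sets up the reduction to two phases. The proofs are in Section \ref{sec:proofs}, except for some elementary computations, which are in the Appendix.

\section{Setup and the thresholding scheme}\label{sec:setup}

\subsection{The algorithm}

We work on the unit torus $\Td$ and set $Q=\Td\times(0,T)$ and $\eps=\sqrt h\le1$. Sums $\sum_{i,j}$ run over ordered pairs of distinct indices in $\{1,\dots,N\}$, and constants $C$ do not depend on $h$. Let $G_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$ be the heat kernel.

Given symmetric surface tensions $\sigma_{ij}$ and mobilities $\mu_{ij}$, and numbers $\gamma>\beta>0$, define $a_{ij}$ and $b_{ij}$ for $i\ne j$ by
\begin{equation}\label{eq:ab}
\sigma_{ij}=\frac{a_{ij}\sqrt\gamma+b_{ij}\sqrt\beta}{\sqrt\pi},\qquad
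\frac1{\mu_{ij}}=\frac{a_{ij}}{\sqrt{\pi\gamma}}+\frac{b_{ij}}{\sqrt{\pi\beta}},
\end{equation}
and let $a_{ii}=b_{ii}=0$, $\mathbb A=(-a_{ij})$, and $\mathbb B=(-b_{ij})$. Throughout we make the two assumptions of \cite{LL}:
\begin{align}
&a_{ij}<a_{ik}+a_{kj}\ \text{ and }\ b_{ij}<b_{ik}+b_{kj}\ \text{ for distinct }i,j,k,\label{eq:triangle}\\
&|w|_{\mathbb A}^2:=w\cdot\mathbb Aw\ \text{ and }\ |w|_{\mathbb B}^2:=w\cdot\mathbb Bw\ \text{ are positive definite on }(1,\dots,1)^\perp.\label{eq:posdef}
\end{align}
Since $|e_i-e_j|^2_{\mathbb A}=2a_{ij}$, we have $a_{ij}>0$ for $i\neq j$, and likewise $b_{ij}>0$. The kernels of the scheme are
\[
K_{ij}=a_{ij}G_\gamma+b_{ij}G_\beta,\qquad K^h_{ij}(z)=\eps^{-d}K_{ij}(z/\eps).
\]
A partition is an element of the set $\mathcal A$ of measurable maps $\chi\colon\Td\to\{e_1,\dots,e_N\}$.

\begin{algorithm}[\cite{SE}]
Given $\chi^n\in\mathcal A$, compute $\psi^n_i=\sum_{j\neq i}K^h_{ij}*\chi^n_j$ and set $\chi^{n+1}(x)=e_i$, where $i$ minimizes $\psi_i^n(x)$.
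\end{algorithm}

Ties may be broken in any measurable way. We write $\chi^h(t)=\chi^n$ for $t\in[nh,(n+1)h)$, and $\dth f(t)=\frac1h(f(t+h)-f(t))$.

\subsection{Interfaces and energies}

For $\chi\in\mathcal A\cap BV$ let $\Omega_i=\{\chi_i=1\}$ and $\Sigma_{ij}=\partial^*\Omega_i\cap\partial^*\Omega_j$, and let $\nu_{ij}$ be the inner normal of $\Omega_i$ on $\Sigma_{ij}$. By the structure theory of such partitions \cite[Theorems 3.59, 3.61, 4.17]{AFP}, both $\Omega_i$ and $\Omega_j$ have density $\frac12$ on $\Sigma_{ij}$, we have $\nu_{ji}=-\nu_{ij}$, and $\nabla\chi_i=\sum_{j\ne i}\nu_{ij}\Hm_{|\Sigma_{ij}}$. For $w\in\R^N$ and $S\subset\{1,\dots,N\}$ we abbreviate $w_S=\sum_{i\in S}w_i$. Then
\begin{equation}\label{eq:structure}
\nabla\chi_S=\sum_{i\in S,\,j\notin S}\nu_{ij}\Hm_{|\Sigma_{ij}},\qquad
|\nabla\chi_S|=\sum_{i\in S,\,j\notin S}\Hm_{|\Sigma_{ij}}.
\end{equation}
For a time-dependent partition $\chi\in L^1((0,T),BV(\Td))^N$ we set
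\[
m_{ij}=\Hm_{|\Sigma_{ij}(t)}(dx)\,dt .
\]
These measures are mutually singular for different pairs $\{i,j\}$, because at most two phases can have density $\frac12$ at a point.

With the symmetric bilinear form $(u,w)_h=\frac1\eps\sum_{i,j}\int u_i\,K^h_{ij}*w_j\,dx$, the energy and its approximation are
\[
E(\chi)=\sum_{i,j}\sigma_{ij}\Hm(\Sigma_{ij}),\qquad E_h(u)=(u,u)_h.
\]

\subsection{The energy identity}

Define
\begin{align}
D_h(t)&=\eps\int|G_{\gamma h/2}*\dth\chi^h(t)|_{\mathbb A}^2+|G_{\beta h/2}*\dth\chi^h(t)|_{\mathbb B}^2\,dx,\label{eq:D}\\
P_h(t)&=\frac2h\max_{u\in\mathcal A}\big(\chi^h(t)-u,\chi^h(t)\big)_h.\label{eq:P}
\end{align}

\begin{lemma}\label{lem:identity}
The functions $D_h$ and $P_h$ are nonnegative, and for every $n\ge0$
\begin{equation}\label{eq:identity}
E_h(\chi^n)+\int_0^{nh}(D_h+P_h)\,dt=E_h(\chi^0).
\end{equation}
\end{lemma}

\begin{proof}
The signs follow from \eqref{eq:posdef} and from the choice $u=\chi^h(t)$. Let $t\in[nh,(n+1)h)$ and $w=\chi^{n+1}-\chi^n$. The semigroup property gives $hD_h(t)=-(w,w)_h$. The partition $\chi^{n+1}$ minimizes $(u,\chi^n)_h=\frac1\eps\int u\cdot\psi^n\,dx$ over $\mathcal A$, so $hP_h(t)=-2(w,\chi^n)_h$. Hence $h(D_h+P_h)(t)=E_h(\chi^n)-E_h(\chi^n+w)$, and we sum over $n$.
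\end{proof}

If $\chi^0\in\mathcal A\cap BV$, then $E_h(\chi^0)\to E(\chi^0)$ by Lemma \ref{lem:consistency} in the Appendix. Therefore
\begin{equation}\label{eq:apriori}
\sup_{t\ge0}E_h(\chi^h(t))+\int_0^\infty D_h\,dt\le C.
\end{equation}

\section{Statement of results}\label{sec:results}

The following is \cite[Theorem 1]{LL}.

\begin{theorem}\label{thm}
Let $\chi^0\in\mathcal A\cap BV$, and suppose that $\chi^h\rightharpoonup\chi$ in $L^1(Q)^N$ along a sequence $h\downarrow0$. Then $\chi\in\{0,1\}^N$ and $\sum_i\chi_i=1$ almost everywhere, and $\chi\in L^1((0,T),BV(\Td))^N$. If moreover
\begin{equation}\label{eq:assumption}
\limsup_{h\downarrow0}\int_0^TE_h(\chi^h(t))\,dt\le\int_0^TE(\chi(t))\,dt,
\end{equation}
then $\chi$ is a De Giorgi solution with initial datum $\chi^0$.
\end{theorem}

\begin{definition}\label{def}
A time-dependent partition $\chi\in L^1((0,T),BV(\Td))^N$ is a \emph{De Giorgi solution} with initial datum $\chi^0$ if there are $H_{ij},V_{ij}\in L^2(m_{ij})$ with the following properties.
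\begin{enumerate}
\item For all $\xi\in C_c^\infty(Q)^d$,
\begin{equation}\label{eq:H}
\begin{aligned}
\delta E(\xi)&:=\sum_{i,j}\sigma_{ij}\int(\nabla\cdot\xi-\nu_{ij}\cdot\nabla\xi\,\nu_{ij})\,dm_{ij}\\
&\phantom{:}=-\sum_{i,j}\sigma_{ij}\int H_{ij}\,\xi\cdot\nu_{ij}\,dm_{ij}.
\end{aligned}
\end{equation}
\item For all $i$ and all $\eta\in C_c^\infty(\Td\times[0,T))$,
\begin{equation}\label{eq:V}
\int\eta(\cdot,0)\chi_i^0\,dx+\int_Q\partial_t\eta\,\chi_i\,dx\,dt+\sum_{j\ne i}\int\eta V_{ij}\,dm_{ij}=0.
\end{equation}
\item With $\bar E:=\limsup_{\tau\downarrow0}\frac1\tau\int_{T-\tau}^TE(\chi(t))\,dt$,
\begin{equation}\label{eq:DG}
\bar E+\frac12\sum_{i,j}\int\Big(\frac{V_{ij}^2}{\mu_{ij}}+\sigma_{ij}^2\mu_{ij}H_{ij}^2\Big)\,dm_{ij}\le E(\chi^0).
\end{equation}
\end{enumerate}
\end{definition}

In the next three statements, $\chi^0$, $\chi^h$, and $\chi$ are as in the first sentence of the theorem. On $X=\R^d\times\overline Q$ we consider, for $i\ne j$, the densities
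\[
\lambda^h_{ij}(z,x,t)=\frac1\eps\,\chi_i^h(x,t)\,\chi_j^h(x-\eps z,t),
\]
so that $E_h(\chi^h(t))=\sum_{i,j}\iint K_{ij}(z)\lambda_{ij}^h\,dx\,dz$. The first statement is a version of \cite[Lemma 4]{LL}, which we prove differently.

\begin{lemma}\label{lem:compact}
\begin{enumerate}
\item The limit $\chi$ is a partition in $L^1((0,T),BV(\Td))^N$, and
\begin{equation}\label{eq:tail}
\int\lambda^h_{ij}(z,x,t)\,dx\le C(1+|z|)\quad\text{for all $z$ and $t$}.
\end{equation}
\item Assume \eqref{eq:assumption} and let $\lambda_{ij}=(z\cdot\nu_{ij})_+\,dz\,dm_{ij}$. For every $f\in C(X)$ with $|f|\le Ce^{-|z|}$,
\begin{equation}\label{eq:pairs}
\lim_{h\downarrow0}\int_Xf\lambda^h_{ij}\,dz\,dx\,dt=\int_Xf\,d\lambda_{ij}.
\end{equation}
\end{enumerate}
\end{lemma}

The two propositions bound the dissipation terms in \eqref{eq:identity} from below, in dual form.

\begin{proposition}\label{prop:V}
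Assume \eqref{eq:assumption}. There are $V_{ij}=-V_{ji}\in L^2(m_{ij})$ satisfying \eqref{eq:V} such that, for all $T_0<T$ and $\zeta\in C_c^\infty(\Td\times(0,T_0))^d$,
\[
\liminf_{h\downarrow0}\int_0^{T_0}D_h\,dt\ge\sum_{i,j}\frac1{2\mu_{ij}}\int\big(2V_{ij}\,\zeta\cdot\nu_{ij}-(\zeta\cdot\nu_{ij})^2\big)\,dm_{ij}.
\]
\end{proposition}

\begin{proposition}\label{prop:H}
Assume \eqref{eq:assumption}. For all $T_0<T$ and $\xi\in C_c^\infty(\Td\times(0,T_0))^d$,
\[
\liminf_{h\downarrow0}\int_0^{T_0}P_h\,dt\ge-\delta E(\xi)-\sum_{i,j}\frac1{2\mu_{ij}}\int(\xi\cdot\nu_{ij})^2\,dm_{ij}.
\]
\end{proposition}

\section{Reduction to two phases}\label{sec:two}

Since $2w_iw_j=(w_i+w_j)^2-w_i^2-w_j^2$, there are real numbers $a_S$, indexed by the subsets of $\{1,\dots,N\}$, such that
\begin{equation}\label{eq:polar}
w\cdot\mathbb Aw'=\sum_Sa_S\,w_Sw'_S\quad\text{for all }w,w'\in\R^N.
\end{equation}
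Taking $w=w'=e_i-e_j$, we see that the $a_S$ for which $S$ contains exactly one of $i,j$ add up to $2a_{ij}$. Hence
\begin{equation}\label{eq:cuts}
\sum_Sa_S\sum_{i\in S,\,j\notin S}f_{ij}=\sum_{i,j}a_{ij}f_{ij}\quad\text{whenever }f_{ij}=f_{ji}.
\end{equation}
The same holds for $\mathbb B$. This lets us study the indicator functions $\chi^h_S$ one at a time. Because the $a_S$ may be negative, we need exact limits for them.

Let $\Phi$ be the distribution function of the standard normal law. The Gaussian isoperimetric profile $g\in C([0,1])$ is given by $g(\Phi(s))=\Phi'(s)$ and $g(0)=g(1)=0$. We set $c_0=\frac1{2\sqrt\pi}$. The following classical facts are proved in the Appendix.

\begin{lemma}\label{lem:profile}
For $s,s'\in[0,1]$ we have $|g(s)-g(s')|\le|s-s'|^{1/2}$ and $g(s)^2\le s(1-s)$, and
\[
\int_0^1g(s)\,ds=c_0,\qquad\int_0^1\frac{s(1-s)}{g(s)}\,ds=2c_0.
\]
If $u\colon\Td\to[0,1]$ is measurable and $v=G_{\ell^2/2}*u$, then $\ell|\nabla v|\le g(v)$.
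\end{lemma}

The next lemma is the core of the paper. It makes no reference to the scheme.

\begin{lemma}\label{lem:two}
Fix $\theta>0$ and let $\ell=\sqrt{\theta h}$. Let $u^h\colon\Td\times[0,\infty)\to\{0,1\}$ be constant in time on each interval $[nh,(n+1)h)$, with $u^h(0)=u^0$ independent of $h$ and $u^h\rightharpoonup u$ in $L^1(Q)$. Suppose that $v^h=G_{\theta h/2}*u^h$ satisfies
\begin{equation}\label{eq:twobound}
\int_Q\ell\,|\dth v^h|^2+\frac1\ell v^h(1-v^h)\,dx\,dt\le C.
\end{equation}
\begin{enumerate}
\item Then $v^h\to u$ in $L^1(Q)$, $u\in\{0,1\}$ a.e., and $u\in L^1((0,T),BV(\Td))$.
\item Write $m=|\nabla u(t)|\,dt$ and $\nabla u=\nu m$, and suppose in addition that
\begin{equation}\label{eq:twoenergy}
\lim_{h\downarrow0}\int_Q\frac1\ell v^h(1-v^h)\,dx\,dt=2c_0\,m(Q).
\end{equation}
Then there is $V\in L^2(m)$ such that, for all $\eta\in C_c^\infty(\Td\times[0,T))$,
\begin{equation}\label{eq:twoV}
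\int\eta(\cdot,0)u^0\,dx+\int_Q\partial_t\eta\,u\,dx\,dt+\int\eta V\,dm=0,
\end{equation}
and, for all $\zeta\in C_c^\infty(Q)^d$,
\begin{equation}\label{eq:twolimit}
\begin{aligned}
\lim_{h\downarrow0}\ \ell\int_Q2\,\dth v^h\,\zeta\cdot\nabla v^h&-(\zeta\cdot\nabla v^h)^2\,dx\,dt\\
&=c_0\int2V\zeta\cdot\nu-(\zeta\cdot\nu)^2\,dm.
\end{aligned}
\end{equation}
\end{enumerate}
\end{lemma}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm}]
The first assertion is contained in Lemma \ref{lem:compact}~(1). Assume \eqref{eq:assumption}. Proposition \ref{prop:V} gives \eqref{eq:V}. Let $Y$ be the Hilbert space of families $f=(f_{ij})$ with $f_{ij}=-f_{ji}\in L^2(m_{ij})$, normed by $\|f\|^2=\sum_{i,j}\mu_{ij}^{-1}\int f_{ij}^2\,dm_{ij}$. The families $\xi^\perp=(\xi\cdot\nu_{ij})$ with $\xi\in C_c^\infty(Q)^d$ are dense in $Y$. Indeed, by mutual singularity the $f_{ij}\nu_{ij}$ define a single vector field in $L^2(\sum_{i,j}m_{ij})$, which can be approximated by test fields.

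Given $\xi,\zeta\in C_c^\infty(Q)^d$, choose $T_0<T$ such that both are supported in $\{t<T_0\}$, and let $0<\tau<T-T_0$. For small $h$, Lemma \ref{lem:identity} yields
\[
\frac1\tau\int_{T-\tau}^TE_h(\chi^h(t))\,dt+\int_0^{T_0}(D_h+P_h)\,dt\le E_h(\chi^0).
\]
The lower limit of the first term is at least $\frac1\tau\int_{T-\tau}^TE(\chi(t))\,dt$. To see this, apply \eqref{eq:pairs} to $f=K_{ij}(z)\eta(t)$ with continuous $0\le\eta\uparrow\mathbf 1_{(T-\tau,T)}$ and use \eqref{eq:moment0}. Letting $h\downarrow0$ and then $\tau\downarrow0$, we obtain from the two propositions and Lemma \ref{lem:consistency}
\begin{equation}\label{eq:dual}
\bar E+\Big(\langle V,\zeta^\perp\rangle-\frac12\|\zeta^\perp\|^2\Big)+\Big(-\delta E(\xi)-\frac12\|\xi^\perp\|^2\Big)\le E(\chi^0).
\end{equation}
Taking $\zeta=0$ and optimizing over multiples of $\xi$ gives $|\delta E(\xi)|^2\le2E(\chi^0)\|\xi^\perp\|^2$. By the Riesz representation theorem, $-\delta E(\xi)=\langle W,\xi^\perp\rangle$ for some $W\in Y$. This is \eqref{eq:H} with $H_{ij}=W_{ij}/(\mu_{ij}\sigma_{ij})$. The supremum of \eqref{eq:dual} over $\zeta$ and $\xi$ now reads $\bar E+\frac12\|V\|^2+\frac12\|W\|^2\le E(\chi^0)$, which is \eqref{eq:DG}.
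\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Let $F(s)=\int_0^sg$, and set
\[
p^h=\sqrt\ell\,\nabla v^h,\qquad q^h=\sqrt\ell\,\dth v^h,\qquad r^h=\frac{g(v^h)}{\sqrt\ell}.
\]
By Lemma \ref{lem:profile} and \eqref{eq:twobound}, we have $|p^h|\le r^h$, and all three functions are bounded in $L^2(Q)$. We claim that
\begin{equation}\label{eq:chain}
\nabla F(v^h)=r^hp^h,\qquad\dth F(v^h)-r^hq^h\to0\quad\text{in }L^1(Q).
\end{equation}
The first relation is the chain rule. For the second, the H\"older bound on $g$ gives $|F(s')-F(s)-g(s)(s'-s)|\le|s'-s|^{3/2}$. By H\"older's inequality and \eqref{eq:twobound}, the $L^1$-norm in question is thus at most
\[
h^{1/2}\int_Q|\dth v^h|^{3/2}\le Ch^{1/2}\ell^{-3/4}\le Ch^{1/8}.
\]

\emph{Argument for (1).} By \eqref{eq:chain}, the functions $F(v^h)$, which are piecewise constant in time, are bounded in $BV(Q)$ and hence precompact in $L^1(Q)$. Since $F$ has a continuous inverse, the $v^h$ are precompact as well. Their weak limit is $u$, so $v^h\to u$ in $L^1(Q)$. From \eqref{eq:twobound} we get $u(1-u)=0$. Thus $F(v^h)\to c_0u$ in $L^1(Q)$ and $u\in BV(Q)$. In particular, $u\in L^1((0,T),BV(\Td))$.

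\emph{Argument for (2).} \textsc{Step 1}. Equipartition. We show that
\begin{equation}\label{eq:equi}
(r^h)^2\,dx\,dt\rightharpoonup c_0\,m\quad\text{as measures on }\overline Q.
\end{equation}
Let $\rho$ be a subsequential limit. Since $|\nabla F(v^h)|\le(r^h)^2$, we have $\rho\ge c_0m$. To compare the total masses, let $\tilde F$ be the primitive of $(s(1-s)-g(s)^2)/g(s)$ with $\tilde F(0)=0$. By Lemma \ref{lem:profile}, $\tilde F'\ge0$ and $\tilde F(1)=c_0$. At each time, $v^h$ is either constant or takes values in $(0,1)$, so the chain rule and the gradient bound give
\[
|\nabla\tilde F(v^h)|\le\frac1\ell v^h(1-v^h)-(r^h)^2.
\]
As $\tilde F(v^h)\to c_0u$ in $L^1(Q)$, lower semicontinuity and \eqref{eq:twoenergy} yield $c_0m(Q)\le2c_0m(Q)-\rho(\overline Q)$. Hence $\rho=c_0m$.

\textsc{Step 2}. The velocity. Let $\eta\in C_c^\infty(\Td\times[0,T))$. We use \eqref{eq:chain}, move the difference quotient onto $\eta$, and note that $F(v^h(0))\to c_0u^0$ in $L^1(\Td)$. This gives
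\[
\lim_{h\downarrow0}\int_Q\eta\,r^hq^h=\lim_{h\downarrow0}\int_Q\eta\,\dth F(v^h)=-c_0\Big(\int\eta(\cdot,0)u^0\,dx+\int_Q\partial_t\eta\,u\Big).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:equi}, the modulus of the left-hand side is at most $C\|\eta\|_{L^2(m)}$. So there is $V\in L^2(m)$ for which \eqref{eq:twoV} holds and
\begin{equation}\label{eq:rq}
\lim_{h\downarrow0}\int_Q\eta\,r^hq^h=c_0\int\eta V\,dm.
\end{equation}

\textsc{Step 3}. The limit \eqref{eq:twolimit}. Let $\bar\nu\in C^\infty(\overline Q)^d$ with $|\bar\nu|\le1$. Since $|p^h|\le r^h$, we have $|p^h-r^h\bar\nu|^2\le2(r^h)^2-2\bar\nu\cdot\nabla F(v^h)$, and therefore
\[
\limsup_{h\downarrow0}\int_Q|p^h-r^h\bar\nu|^2\le2c_0\int(1-\bar\nu\cdot\nu)\,dm=:\kappa^2.
\]
The expression under the limit in \eqref{eq:twolimit} is $\int_Q2q^h\zeta\cdot p^h-(\zeta\cdot p^h)^2$. Replacing $p^h$ by $r^h\bar\nu$ changes it by at most $C\kappa+o(1)$, with $C$ independent of $\bar\nu$. After the replacement, by \eqref{eq:rq} and \eqref{eq:equi}, it converges to
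\[
c_0\int2V\zeta\cdot\bar\nu-(\zeta\cdot\bar\nu)^2\,dm.
\]
We conclude by letting $\bar\nu\to\nu$ in $L^2(m)$, so that $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
\emph{Argument for (1).} For fixed $t$, the function
\[
\Lambda(z)=\sum_{i,j}\int\lambda_{ij}^h(z,x,t)\,dx=\frac1\eps\big|\{x:\chi^h(x,t)\ne\chi^h(x-\eps z,t)\}\big|
\]
is subadditive. The kernels $K_{ij}$, $i\ne j$, are bounded away from zero on the ball $B_2$, so $\int_{B_2}\Lambda\le C$ by \eqref{eq:apriori}. Averaging $\Lambda(z)\le\Lambda(y)+\Lambda(z-y)$ over $y\in B_1$ gives $\Lambda\le C$ on $B_1$, and subadditivity then gives \eqref{eq:tail}.

Now let $\theta\in\{\gamma,\beta\}$ and $u^h=\chi^h_S$. In the notation of Lemma \ref{lem:two}, the semigroup property yields
\begin{equation}\label{eq:well}
\begin{aligned}
\int\frac1\ell v^h(1-v^h)\,dx&=\frac1\ell\int\chi_S^h\,G_{\theta h}*(1-\chi^h_S)\,dx\\
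&=\frac1{\sqrt\theta}\sum_{i\in S,\,j\notin S}\iint G_\theta(z)\lambda_{ij}^h\,dx\,dz,
\end{aligned}
\end{equation}
which is bounded by \eqref{eq:tail}. Moreover, $\int\ell|\dth v^h|^2dx\le CD_h$ by \eqref{eq:posdef}. In view of \eqref{eq:apriori}, the bound \eqref{eq:twobound} holds. Lemma \ref{lem:two}~(1) with $S=\{i\}$ shows that $\chi_i$ is an indicator function in $L^1((0,T),BV(\Td))$, and the constraint $\sum_i\chi_i^h=1$ passes to the weak limit.

\emph{Argument for (2).} By \eqref{eq:tail}, every subsequence has a further one along which \eqref{eq:pairs} holds with some nonnegative Radon measures $\tilde\lambda_{ij}$ in place of $\lambda_{ij}$. We have to show $\tilde\lambda_{ij}=\lambda_{ij}$. Because $\chi^h$ is a partition,
\[
\sum_{j\ne i}(\lambda^h_{ij}-\lambda^h_{ji})=\frac{\chi^h_i(x,t)-\chi_i^h(x-\eps z,t)}\eps.
\]
The right-hand side tends to $z\cdot\nabla\chi_i$ when tested with smooth functions of compact support in $X$. By \eqref{eq:structure}, we obtain the balance law
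\begin{equation}\label{eq:balance}
\sum_{j\ne i}(\tilde\lambda_{ij}-\tilde\lambda_{ji})=\sum_{j\ne i}(\lambda_{ij}-\lambda_{ji})\quad\text{for every }i.
\end{equation}

The measures $\lambda_{kl}$ are mutually singular for different \emph{ordered} pairs, since $\lambda_{kl}$ and $\lambda_{lk}$ see opposite signs of $z\cdot\nu_{kl}$. Split $X$ into disjoint Borel sets $X_{kl}$, $k\neq l$, such that $\lambda_{kl}$ is concentrated on $X_{kl}$, and define the potentials
\[
\phi_i=\tfrac12\big(K_{il}(z)-K_{ik}(z)\big)\quad\text{on }X_{kl}.
\]
For $i\ne j$ we have on $X_{kl}$
\[
\phi_i-\phi_j=\tfrac12(K_{il}-K_{jl})+\tfrac12(K_{jk}-K_{ik})\le K_{ij},
\]
and by \eqref{eq:triangle} and $K_{ij}>0$, equality holds if and only if $(i,j)=(k,l)$. Integrating $\phi_i$ against \eqref{eq:balance} and summing over $i$, we find
\begin{align*}
\sum_{i,j}\int(\phi_i-\phi_j)\,d\tilde\lambda_{ij}&=\sum_{i,j}\int(\phi_i-\phi_j)\,d\lambda_{ij}\\
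&=\sum_{i,j}\int K_{ij}\,d\lambda_{ij}\ge\sum_{i,j}\int K_{ij}\,d\tilde\lambda_{ij},
\end{align*}
where the last inequality is \eqref{eq:assumption}, by \eqref{eq:moment0}. Hence $\phi_i-\phi_j=K_{ij}$ holds $\tilde\lambda_{ij}$-a.e., which means that $\tilde\lambda_{ij}$ is concentrated on $X_{ij}$. Restricting \eqref{eq:balance} to $X_{ij}$ leaves $\tilde\lambda_{ij}=\lambda_{ij}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:V}]
Let $\theta\in\{\gamma,\beta\}$ and $u^h=\chi_S^h$. We have already checked \eqref{eq:twobound}. By \eqref{eq:pairs} and \eqref{eq:gauss}, the time integral of \eqref{eq:well} tends to $\pi^{-1/2}\sum_{i\in S,j\notin S}m_{ij}(Q)$. By \eqref{eq:structure}, this is \eqref{eq:twoenergy}. So Lemma \ref{lem:two}~(2) provides a velocity $V^S$, which by \eqref{eq:twoV} does not depend on $\theta$.

Let $V_{ij}$ be $V^{\{i\}}$, viewed as an element of $L^2(m_{ij})$. Then \eqref{eq:twoV} becomes \eqref{eq:V}, and in particular $\partial_t\chi_i=\sum_{j\ne i}V_{ij}m_{ij}$ in $Q$. Summing over all $i$ and using mutual singularity gives $V_{ij}=-V_{ji}$. Summing over $i\in S$ then gives $V^S=V_{ij}$ $m_{ij}$-a.e.\ for $i\in S$, $j\notin S$.

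Let $w=G_{\gamma h/2}*\chi^h$. The vector $\dth w-(\zeta\cdot\nabla)w$ lies in $(1,\dots,1)^\perp$. Expanding $|\dth w-(\zeta\cdot\nabla)w|_{\mathbb A}^2\ge0$ and using \eqref{eq:polar}, we obtain
\[
|\dth w|^2_{\mathbb A}\ge\sum_Sa_S\big(2\,\dth w_S\,\zeta\cdot\nabla w_S-(\zeta\cdot\nabla w_S)^2\big).
\]
We multiply by $\eps=\ell/\sqrt\gamma$, integrate, and apply \eqref{eq:twolimit} to each $v^h=w_S$. The numbers $f_{ij}=\int2V_{ij}\zeta\cdot\nu_{ij}-(\zeta\cdot\nu_{ij})^2\,dm_{ij}$ are symmetric in $i,j$, so \eqref{eq:structure} and \eqref{eq:cuts} give
\[
\liminf_{h\downarrow0}\ \eps\int_0^{T_0}\!\!\int|\dth w|_{\mathbb A}^2\,dx\,dt\ge\frac{c_0}{\sqrt\gamma}\sum_Sa_S\sum_{i\in S,\,j\notin S}f_{ij}=\sum_{i,j}\frac{a_{ij}}{2\sqrt{\pi\gamma}}f_{ij}.
\]
Adding the same inequality for $\beta$ and $\mathbb B$ and recalling \eqref{eq:ab} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H}]
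For small $h$ and every $t$, the map $x\mapsto x+h\xi(x,t)$ is a diffeomorphism of $\Td$. We use in \eqref{eq:P} the partition $u$ defined by $u(x+h\xi(x,t))=\chi^h(x,t)$. Changing variables, we get
\[
P_h(t)\ge-\sum_{i,j}\iint\frac2h\Big(K_{ij}(z+\eps\xi)\det(I+h\nabla\xi)-K_{ij}(z)\Big)\lambda^h_{ij}\,dx\,dz,
\]
where $\xi=\xi(x,t)$. By Taylor's formula, the factor in front of $\lambda_{ij}^h$ equals
\[
\frac2\eps\,\xi\cdot\nabla K_{ij}+2(\nabla\cdot\xi)K_{ij}+\xi\cdot\nabla^2K_{ij}\,\xi+O(\eps e^{-|z|}).
\]
The substitution $(i,j,z,x)\mapsto(j,i,-z,x-\eps z)$ preserves $\lambda^h_{ij}(z,x,t)$ and reverses the sign of $\nabla K_{ij}(z)$. Under the sum and the integral, we may therefore replace the first term by
\[
\frac{\xi(x,t)-\xi(x-\eps z,t)}\eps\cdot\nabla K_{ij}=\nabla\xi\,z\cdot\nabla K_{ij}+O(\eps e^{-|z|}).
\]
By \eqref{eq:tail}, the remainders contribute $O(\eps)$, uniformly in $t$. Integrating in time and applying \eqref{eq:pairs}, we arrive at
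\[
\liminf_{h\downarrow0}\int_0^{T_0}P_h\,dt\ge-\sum_{i,j}\int\big(\nabla\xi\,z\cdot\nabla K_{ij}+2(\nabla\cdot\xi)K_{ij}+\xi\cdot\nabla^2K_{ij}\,\xi\big)\,d\lambda_{ij}.
\]
Carrying out the integration in $z$ with \eqref{eq:moment0}--\eqref{eq:moment2} gives the claim.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:profile}}

Since $\Phi''(s)=-s\Phi'(s)$, we have $g'=-\Phi^{-1}$ on $(0,1)$, so that $\int_0^1g'=0$ and $\int_0^1(g')^2=1$. The two bounds on $g$ follow by applying the Cauchy--Schwarz inequality to $g(s)-g(s')=\int_{s'}^sg'$ and to $g(s)=\int_0^1g'\,(\mathbf 1_{(0,s)}-s)$. After substituting $\Phi$, the two integrals become $\int_\R(\Phi')^2=c_0$ and
\[
\int_\R\Phi(1-\Phi)\,ds=-\int_\R s\Phi'(1-2\Phi)\,ds=\int_\R\Phi''(1-2\Phi)\,ds=2\int_\R(\Phi')^2\,ds.
\]
The gradient bound is trivial if $v$ is constant. Otherwise $v(x)=\Phi(s)$ for some $s\in\R$, and for every unit vector $e$
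\begin{align*}
\ell\,e\cdot\nabla v(x)+s\Phi(s)&=\int(e\cdot y+s)\,u(x+\ell y)\,G_{1/2}(y)\,dy\\
&\le\int(e\cdot y+s)_+\,G_{1/2}(y)\,dy=\Phi'(s)+s\Phi(s).
\end{align*}
Thus $\ell|\nabla v(x)|\le\Phi'(s)=g(v(x))$.\qed

\subsection{Some Gaussian integrals}

For a unit vector $\nu$ and $\theta>0$, factorizing the heat kernel gives
\begin{equation}\label{eq:gauss}
\int_{z\cdot\nu>0}z\,G_\theta(z)\,dz=\sqrt{\frac\theta\pi}\,\nu,\qquad\int_{z\cdot\nu=0}G_\theta\,d\Hm=\frac1{2\sqrt{\pi\theta}}.
\end{equation}
Together with \eqref{eq:ab}, this yields for $M\in\R^{d\times d}$ and $\xi\in\R^d$
\begin{align}
\int K_{ij}\,(z\cdot\nu)_+\,dz&=\sigma_{ij},\label{eq:moment0}\\
\int Mz\cdot\nabla K_{ij}\,(z\cdot\nu)_+\,dz&=-\sigma_{ij}(\operatorname{tr}M+\nu\cdot M\nu),\label{eq:moment1}\\
\int\xi\cdot\nabla^2K_{ij}\,\xi\,(z\cdot\nu)_+\,dz&=\frac{(\xi\cdot\nu)^2}{2\mu_{ij}},\label{eq:moment2}
\end{align}
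after one integration by parts in \eqref{eq:moment1} and two in \eqref{eq:moment2}.

\subsection{Consistency}

The last lemma is known from \cite{EO}. We include the short argument.

\begin{lemma}\label{lem:consistency}
If $\chi\in\mathcal A\cap BV$, then $E_h(\chi)\to E(\chi)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
For $u\in BV(\Td)$, the quotient $\frac1\eps\|u-u(\cdot-\eps z)\|_{L^1}$ is at most $\int|z\cdot\nabla u|$, and by lower semicontinuity it converges to this value. For $u=\chi_S$, dominated convergence and \eqref{eq:gauss} thus give
\[
\sum_{i\in S,\,j\notin S}\frac1\eps\int\chi_i\,G_{\gamma h}*\chi_j\,dx=\int G_\gamma(z)\frac{\|u-u(\cdot-\eps z)\|_{L^1}}{2\eps}\,dz\to\sqrt{\frac\gamma\pi}\int|\nabla\chi_S|.
\]
Multiply by $a_S$ and sum over $S$. By \eqref{eq:structure} and \eqref{eq:cuts}, the part of $E_h(\chi)$ that involves $G_\gamma$ tends to $\sqrt{\gamma/\pi}\sum_{i,j}a_{ij}\Hm(\Sigma_{ij})$. The part with $G_\beta$ is treated in the same way, and \eqref{eq:ab} concludes the proof.
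\end{proof}

\end{document}
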